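\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dH}{\,d\mathcal{H}^{N-1}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of quantitative symmetry]{A short proof of quantitative symmetry for $p$-Laplace equations with discontinuous nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciraolo and Li proved that a positive solution of the Dirichlet problem for $-\Delta_p u=f(u)$, with $f$ possibly discontinuous, differs in $L^1$ from a translate of its Schwarz symmetrization by at most a constant times a power of the isoperimetric deficit of the domain. We give a short proof of their theorem, under the same hypotheses and with the explicit exponent $1/4$. A change of the dependent variable turns the solution into an almost optimal competitor for the torsion problem, and the estimate then follows from the convexity of $|\xi|^p$. The quantitative P\'olya--Szeg\H{o} principle is not used.
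\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain and let $1<p<\infty$. This note concerns the approximate radial symmetry of solutions to
\begin{equation}\label{eq:problem}
\begin{cases}
-\Delta_p u=f(u)&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$ and $f$ need not be continuous.

When $\Omega$ is a ball, $p=2$ and $f$ is Lipschitz, solutions are radial by the theorem of Gidas, Ni and Nirenberg \cite{GNN}. Lions \cite{Lions} found a proof for $p=N=2$ which rests on the isoperimetric inequality and the Pohozaev identity, and which allows discontinuous positive $f$. It was extended to $p=N$ by Kesavan and Pacella \cite{KP} and to all $p$ by Serra \cite{Serra}.

Stability estimates have been obtained by moving planes in \cite{Rosset,CCPP,Gatti}; see also \cite{BP} for nonlocal equations. The Lions--Serra argument was made quantitative by Dipierro, Gon\c{c}alves da Silva, Poggesi and Valdinoci \cite{DSPV} for $C^2$ domains and locally Lipschitz $f$, and by Ciraolo and Li \cite{CL} for Lipschitz domains and discontinuous $f$. Both papers rely on the work of Cianchi, Esposito, Fusco and Trombetti \cite{CEFT} on the stability of the P\'olya--Szeg\H{o} principle. Our purpose is to prove the main theorem of \cite{CL} without it.

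We write $\delta_\Omega$ for the isoperimetric deficit \eqref{eq:deficit} and $C_\Omega$ for the constant in the trace inequality \eqref{eq:trace}. A solution $u$ is extended by zero outside $\Omega$, and $u^*$ is its Schwarz symmetrization. We put $M=\max u$ and $m_f=\inf_{(0,M]}f$, and we let $M_f$ be an upper bound for $f$ on $[0,M]$.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^N$ be a bounded Lipschitz domain, $N\ge2$, and let $f:[0,\infty)\to[0,\infty)$ be Borel and locally bounded. Suppose that $u\in C^1(\overline\Omega)$ solves \eqref{eq:problem} weakly, that $m_f>0$, and that either $p\ge N$ or
\begin{equation}\label{eq:hyp}
1<p<N\quad\text{and}\quad \phi\le f\le\frac{Np-s}{N-p}\,\phi
\end{equation}
with $\phi\ge0$ nonincreasing and $s>0$. Then
\begin{equation}\label{eq:main}
\inf_{x_0\in\R^N}\int_{\R^N}|u(x)-u^*(x+x_0)|\,dx\le C\,\delta_\Omega^{1/4},
\end{equation}
where $C$ depends only on $N$, $p$, $|\Omega|$, $C_\Omega$, $M$, $M_f$, $m_f$, $\|\nabla u\|_{L^\infty(\partial\Omega)}$ and, when $p<N$, on $s$.
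\end{theorem}

\begin{remark}
The hypotheses and the dependence of $C$ are those of \cite[Theorem 1.1]{CL}, where the exponent is an unspecified number $\rho(N,p)$. We do not claim that $1/4$ is optimal.
\end{remark}

\subsection{Outline of the argument and of the paper}

The Lions--Serra argument shows that the superlevel sets of $u$ are almost balls. The hard part of a stability proof is to show that these balls are almost concentric. In \cite{CL} this is done by \cite[Theorem 4.1]{CEFT}. Applying that theorem requires a quantitative Talenti comparison, modelled on \cite{ABMP}, and a bound for the measure of the set where $|\nabla u^*|$ is small.

We never estimate the asymmetry of an interior level set. Instead we relabel the levels, passing to
\[
v=\Psi(u),\qquad \Psi'(t)^{p-1}=\frac{N\,|\{u>t\}|}{\int_{\{u>t\}}f(u)\,dx}.
\]
The map $\Psi$ is bi-Lipschitz, so it suffices to prove that $v$ is almost radial. Whatever $f$ is, $v$ satisfies $\int|\nabla v|^p=N\int v$, which is the energy identity of the torsion problem $-\Delta_pz=N$. The Lions--Serra argument shows that $\int v$ is almost as large as $\int z$, where $z$ is the torsion function of a ball of volume $|\Omega|$. Convexity then forces $\nabla v$ to be close to $\nabla z$, and this fixes a center for all levels at once.

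Several ingredients are borrowed. Up to a constant factor, $\Psi$ is the optimal function in the modified torsional rigidity of Kohler-Jobin \cite{KJ}, studied for general $p$ by Brasco \cite{Brasco}. We are not aware of an earlier use of it in this symmetry problem. Lemma \ref{lem:talenti} is Talenti's estimate \cite{Talenti}. The function $r^Ng^p$ and the weight $w$ of Section \ref{sec:torsion} come from \cite{Serra}, and the lower bound for $w$ is as in \cite{CL}. Section \ref{sec:boundary} follows \cite[Proposition 3.1]{CL}, with the Brenier map replaced by the projection onto a ball. For $p=2$, the first step of Section \ref{sec:proof} is the expansion of a square familiar from the torsion problem; see \cite{Feldman,ALM}.

Section \ref{sec:prelim} collects standard facts. Among them is the only stability theorem we use, the quantitative isoperimetric inequality, which is applied once, to $\Omega$ itself. Section \ref{sec:boundary} bounds a boundary quantity $\D$ by the deficit, Section \ref{sec:torsion} shows that $\D$ controls $\int z-\int v$, and Section \ref{sec:proof} concludes.

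\section{Preliminaries}\label{sec:prelim}

The hypotheses of Theorem \ref{thm:main} are in force from now on, and $C$ denotes constants with the dependence stated there. We write $B_r$ for the open ball of radius $r$ centered at $0$, $\omega_N=|B_1|$, $\nu$ for the outer unit normal to $\Omega$, and
\[
p'=\frac p{p-1},\qquad \beta=\frac{p-N}{N(p-1)}.
\]

\subsection{The domain}

Let $B=B_R$ be the centered ball with $|B|=|\Omega|$. The isoperimetric deficit is defined by
\begin{equation}\label{eq:deficit}
\mathcal H^{N-1}(\partial\Omega)=N\omega_NR^{N-1}(1+\delta_\Omega).
\end{equation}
The constant $C_\Omega$ is that of the Poincar\'e trace inequality on $BV(\Omega)$, see \cite[Theorem 9.6.4]{Mazya}. We need it only for Lipschitz functions $\varphi$:
\begin{equation}\label{eq:trace}
\min_{c\in\R}\int_{\partial\Omega}|\varphi-c|\dH\le C_\Omega\int_\Omega|\nabla\varphi|\,dx.
\end{equation}
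The quantitative isoperimetric inequality \cite{FMP} states that, after a translation of $\Omega$,
\begin{equation}\label{eq:FMP}
|\Omega\triangle B|\le C(N)\,|\Omega|\sqrt{\delta_\Omega}.
\end{equation}
Theorem \ref{thm:main} is invariant under translations, so we assume \eqref{eq:FMP}. We also assume $\delta_\Omega\le1$, since the left-hand side of \eqref{eq:main} never exceeds $2M|\Omega|$.

Let $T(x)=x\min\{1,R/|x|\}$ be the nearest point projection onto $\overline B$. It is $1$-Lipschitz, and
\begin{equation}\label{eq:T}
|T|\le R,\qquad T(x)=x\ \text{ in }B,\qquad \dv T\ge N\chi_B\ \text{ a.e.}
\end{equation}

\subsection{Level sets and rearrangements}

For $0\le t<M$ define $J(t)$, $r_t$ and $I(t)$ by
\[
J(t)=|\{u>t\}|=\omega_Nr_t^N,\qquad I(t)=\int_{\{u>t\}}f(u)\,dx.
\]
The symmetrization $u^*(x)=U(|x|)$ is determined by $\{u^*>t\}=B_{r_t}$. As $u$ is continuous, $t\mapsto r_t$ is strictly decreasing, and so $U(r_t)=t$. For $0<r\le R$ let
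\[
m(r)=\frac1{|B_r|}\int_{B_r}f(u^*)\,dx\in[m_f,M_f],\qquad g(r)=\Big(\frac{r\,m(r)}N\Big)^{\frac1{p-1}}.
\]
Since $u$ and $u^*$ are equimeasurable,
\begin{equation}\label{eq:I}
I(t)=J(t)\,m(r_t)=N\omega_Nr_t^{N-1}g(r_t)^{p-1}.
\end{equation}

If $b$ is a bounded Borel function and $\Phi(t)=\int_0^tb$, then $\Phi(u)\in W^{1,p}_0(\Omega)$ and $\nabla\Phi(u)=b(u)\nabla u$ a.e. Fubini's theorem and the equation tested with $\Phi(u)$ give
\begin{equation}\label{eq:layer}
\int_\Omega\Phi(u)\,dx=\int_0^Mb\,J\,dt,\qquad
\int_\Omega b(u)|\nabla u|^p\,dx=\int_0^Mb\,I\,dt.
\end{equation}
We also recall that symmetrization does not increase the $L^1$ distance between nonnegative functions \cite[Theorem 3.5]{LL}.

\subsection{The Pohozaev identity}

The next identities are classical (see \cite{GV,DMS}). We include a proof because $f$ and $\Omega$ are rough.

\begin{lemma}\label{lem:poh}
We have $\int_{\partial\Omega}|\nabla u|^{p-1}\dH=I(0)$ and, for every $y\in\R^N$,
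\begin{equation}\label{eq:poh}
H:=N\int_0^M(p'fJ+\beta I)\,dt=\int_{\partial\Omega}|\nabla u|^p\langle x-y,\nu\rangle\dH.
\end{equation}
\end{lemma}

\begin{proof}
On a Lipschitz domain, the divergence theorem holds for fields in $C(\overline\Omega)$ with bounded distributional divergence (localize, translate and mollify). Also $\nabla u=-|\nabla u|\nu$ a.e.\ on $\partial\Omega$. The field $|\nabla u|^{p-2}\nabla u$ then gives the first identity.

Let $F(t)=\int_0^tf$. By convexity, $u$ minimizes $\psi\mapsto\int_\Omega(\frac1p|\nabla\psi|^p-f(u)\psi)\,dx$ on $W^{1,p}_0(\Omega)$. Take $\psi(x)=u(x+\varepsilon X(x))$ with $X\in C_c^\infty(\Omega;\R^N)$, change variables in the gradient term, and differentiate at $\varepsilon=0$. Since $f(u)\nabla u=\nabla F(u)$, we get
\[
\int_\Omega\Big[|\nabla u|^{p-2}\langle\nabla u,DX\,\nabla u\rangle+\Big(F(u)-\frac{|\nabla u|^p}p\Big)\dv X\Big]dx=0.
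\]
For $X=\eta(x)(x-y)$ with $\eta\in C_c^\infty(\Omega)$, this says that the field
\[
Z=\langle x-y,\nabla u\rangle|\nabla u|^{p-2}\nabla u+\Big(F(u)-\frac{|\nabla u|^p}p\Big)(x-y)
\]
has divergence $NF(u)+\frac{p-N}p|\nabla u|^p$. By \eqref{eq:layer}, $\int_\Omega\dv Z\,dx=H/p'$. On $\partial\Omega$ we have $\langle Z,\nu\rangle=\frac1{p'}|\nabla u|^p\langle x-y,\nu\rangle$, and \eqref{eq:poh} follows.
\end{proof}

\section{Bounding the quantity $\D$ by the deficit}\label{sec:boundary}

Set $\D=N|\Omega|\,g(R)^p-H$. This is $p'$ times the quantity $\mathfrak D$ of \cite{CL}.

\begin{proposition}\label{prop:D}
We have $\D\le C\sqrt{\delta_\Omega}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:poh} and \eqref{eq:I}, $\int_{\partial\Omega}|\nabla u|^{p-1}\dH=N\omega_NR^{N-1}g(R)^{p-1}$. H\"older's inequality and \eqref{eq:deficit} therefore give
\[
N|\Omega|\,g(R)^p\le(1+\delta_\Omega)^{\frac1{p-1}}R\int_{\partial\Omega}|\nabla u|^p\dH\le R\int_{\partial\Omega}|\nabla u|^p\dH+C\delta_\Omega.
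\]
Subtracting \eqref{eq:poh} and using $|T|\le R$, we find for every $y\in\R^N$
\[
\D\le C\delta_\Omega+\|\nabla u\|^p_{L^\infty(\partial\Omega)}\int_{\partial\Omega}\Big[\big(R-\langle T,\nu\rangle\big)+|x-T(x)-y|\Big]\dH.
\]
By \eqref{eq:deficit} and \eqref{eq:T},
\[
\int_{\partial\Omega}\big(R-\langle T,\nu\rangle\big)\dH=N|\Omega|(1+\delta_\Omega)-\int_\Omega\dv T\,dx\le N|\Omega|\delta_\Omega+N|\Omega\setminus B|.
\]
Each component of $x-T(x)$ is $2$-Lipschitz and vanishes in $B$, so \eqref{eq:trace} provides $y$ with
\[
\int_{\partial\Omega}|x-T(x)-y|\dH\le2NC_\Omega|\Omega\setminus B|.
\]
We conclude by \eqref{eq:FMP}.
\end{proof}

\section{A comparison with the torsion problem}\label{sec:torsion}

Define
\[
a(r)=\Big(\frac N{m(r)}\Big)^{\frac1{p-1}},\qquad \Psi(t)=\int_0^ta(r_\tau)\,d\tau,\qquad v=\Psi(u).
\]
Since $m_f\le m\le M_f$, we have $1/C\le a\le C$. Thus $\Psi$ is increasing and bi-Lipschitz on $[0,M]$, and $v$ is a Lipschitz function which vanishes outside $\Omega$ and satisfies $0\le v\le C$.

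\begin{proposition}\label{prop:v}
The function $v$ satisfies
\begin{equation}\label{eq:v}
\int_\Omega|\nabla v|^p\,dx=N\int_\Omega v\,dx,\qquad \int_B|x|^{p'}dx-N\int_\Omega v\,dx\le C\D.
\end{equation}
\end{proposition}

For the inequality we need Talenti's estimate in the following form.

\begin{lemma}\label{lem:talenti}
For every Borel function $h\ge0$ on $(0,R)$,
\[
\int_0^Mh(r_t)\,dt\le\int_0^Rh(r)g(r)\,dr.
\]
\end{lemma}

\begin{proof}
Let $0<t<t+\varepsilon<M$ and $A=\{t<u<t+\varepsilon\}$. By \eqref{eq:layer}, $\int_A|\nabla u|^p\,dx\le\varepsilon I(t)$. The coarea formula and the isoperimetric and H\"older inequalities yield
\[
\varepsilon N\omega_Nr_{t+\varepsilon}^{N-1}\le\int_A|\nabla u|\,dx\le\big(\varepsilon I(t)\big)^{1/p}\big(J(t)-J(t+\varepsilon)\big)^{1/p'}.
\]
Divide by $\varepsilon$, let $\varepsilon\to0$ and use \eqref{eq:I}. We obtain $1\le g(r_t)|\dot r_t|$ wherever the derivative $\dot r_t$ exists, hence for a.e.\ $t$. Because $r_t$ is monotone,
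\[
\int_0^Mk(r_t)|\dot r_t|\,dt\le\int_0^Rk(r)\,dr
\]
when $k$ is the indicator of an interval, and consequently for all Borel $k\ge0$. Take $k=hg$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:v}]
By \eqref{eq:I}, $a(r_t)^{p-1}I(t)=NJ(t)$. Hence \eqref{eq:layer} gives
\begin{equation}\label{eq:energy}
\int_\Omega|\nabla v|^p\,dx=\int_0^Ma(r_t)^pI(t)\,dt=N\int_0^Ma(r_t)J(t)\,dt=N\int_\Omega v\,dx.
\end{equation}

Now let $w(r)=p'f(U(r))+\beta m(r)$ for $0<r<R$. Then
\begin{equation}\label{eq:w}
H=N\omega_N\int_0^Mr_t^Nw(r_t)\,dt,\qquad R^Ng(R)^p=\int_0^Rr^Nw(r)g(r)\,dr.
\end{equation}
The first formula follows from \eqref{eq:I} and $U(r_t)=t$. For the second, note that
\[
r^Ng^p=r^{N\beta}\Big(\int_0^rf(U(\tau))\,\tau^{N-1}d\tau\Big)^{p'}
\]
is locally Lipschitz on $(0,R]$ and tends to $0$ as $r\to0$. Its logarithmic derivative is a.e.\ equal to $Nw/(rm)=w/g^{p-1}$, so $(r^Ng^p)'=r^Nwg$.

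The weight $w$ is bounded from below. If $p\ge N$, then $\beta\ge0$ and $w\ge p'm_f$. If $p<N$, then $u^*\ge U(r)$ in $B_r$, so \eqref{eq:hyp} gives
\[
m(r)\le\frac{Np-s}{N-p}\,\phi(U(r))\le\frac{Np-s}{N-p}\,f(U(r)),
\]
whence $w\ge\frac{s}{N(p-1)}f(U)\ge\frac{s\,m_f}{N(p-1)}$. In both cases $w\ge\lambda a$ for a constant $\lambda>0$ depending only on $N$, $p$, $m_f$ and, when $p<N$, on $s$.

We may therefore apply Lemma \ref{lem:talenti} to $h=N\omega_Nr^N(w-\lambda a)$. By \eqref{eq:energy}, \eqref{eq:w} and the identity $a(r)g(r)=r^{p'-1}$, the result is
\[
H-\lambda N\int_\Omega v\,dx\le N|\Omega|\,g(R)^p-\lambda\int_B|x|^{p'}dx.
\]
This is the inequality in \eqref{eq:v}, with $C=1/\lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $z(x)=\frac1{p'}(R^{p'}-|x|^{p'})_+$, the solution of $-\Delta_pz=N$ in $B$ with zero boundary values.

\begin{proposition}\label{prop:z}
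We have $\|v-z\|_{L^1(\R^N)}\le C\delta_\Omega^{1/4}$.
\end{proposition}

We use the standard convexity inequality
\begin{equation}\label{eq:convex}
c_p\,(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2\le\frac{|\xi|^p}p-|\zeta|^{p-2}\langle\zeta,\xi\rangle+\frac{|\zeta|^p}{p'},
\end{equation}
valid for $\xi\in\R^N$ and $\zeta\in\R^N\setminus\{0\}$ with a constant $c_p>0$. It follows from Taylor's formula, since the Hessian of $|\xi|^p/p$ is at least $\min\{1,p-1\}|\xi|^{p-2}$.

\begin{proof}[Proof of Proposition \ref{prop:z}]
Let $\zeta=-|T|^{p'-2}T$, so that $|\zeta|^{p-2}\zeta=-T$, $|\zeta|^p=|T|^{p'}$ and $\nabla z=\zeta\chi_B$. Put $S=|\nabla v|+|\zeta|$. We integrate \eqref{eq:convex} with $\xi=\nabla v$ over $\Omega$ and integrate the middle term by parts. Using \eqref{eq:T}, the identity in \eqref{eq:v} and $0\le v\le C$, we get
\begin{align*}
c_p\int_\Omega S^{p-2}|\nabla v-\zeta|^2\,dx
&\le\frac1p\int_\Omega|\nabla v|^p\,dx-\int_\Omega v\dv T\,dx+\frac1{p'}\int_\Omega|T|^{p'}dx\\
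&\le\frac1{p'}\Big(\int_B|x|^{p'}dx-N\int_\Omega v\,dx\Big)+C|\Omega\setminus B|.
\end{align*}
By Propositions \ref{prop:v} and \ref{prop:D} and by \eqref{eq:FMP}, the last line is at most $C\sqrt{\delta_\Omega}$.

Next, $\int_\Omega S^{2-p}\,dx\le C$. Indeed, if $p<2$, then $S^{2-p}\le1+S^p$, and $\int_\Omega S^p\,dx\le C$ by the identity in \eqref{eq:v}. If $p\ge2$, then $S^{2-p}\le|T|^{-\frac{p-2}{p-1}}\le1+|T|^{-1}$, and $\int_\Omega|T|^{-1}dx\le C$ because $N\ge2$. The Cauchy--Schwarz inequality now gives $\int_\Omega|\nabla v-\zeta|\,dx\le C\delta_\Omega^{1/4}$, and so
\[
\int_{\R^N}|\nabla v-\nabla z|\,dx\le\int_\Omega|\nabla v-\zeta|\,dx+R^{p'-1}|\Omega\triangle B|\le C\delta_\Omega^{1/4}.
\]
Since $v-z$ vanishes outside $\Omega\cup B$, the Sobolev and H\"older inequalities give
\[
\|v-z\|_{L^1(\R^N)}\le C(N)\,|\Omega\cup B|^{1/N}\|\nabla v-\nabla z\|_{L^1(\R^N)}\le C\delta_\Omega^{1/4}.\qedhere
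\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $\Psi$ is increasing and bi-Lipschitz with $\Psi(0)=0$, we have $v^*=\Psi(u^*)$ and $|u-u^*|\le C|v-v^*|$. Moreover $z^*=z$, so $\|v^*-z\|_{L^1}\le\|v-z\|_{L^1}$. Therefore
\[
\|u-u^*\|_{L^1(\R^N)}\le C\|v-v^*\|_{L^1(\R^N)}\le2C\|v-z\|_{L^1(\R^N)},
\]
and \eqref{eq:main} follows from Proposition \ref{prop:z}.
\end{proof}

\end{document}
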